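\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{String Matching in $O(\sqrt{n})$ Quantum Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a bounded-error quantum algorithm which finds the leftmost occurrence
of a pattern of length $m$ in a text of length $n$, or reports that there is
none, in $O(\sqrt{n})$ time. Both strings are accessed only through an
oracle, and the bound includes preprocessing the pattern. The bound has no
logarithmic factors and is optimal for every $m\le n$. The main step is a
construction of a deterministic sample in $O(\sqrt{m})$ time.
\end{abstract}

\section{Introduction}

The input to the string matching problem is a text $t$ of length $n$ and a
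pattern $p$ of length $m\le n$, and the task is to find an occurrence of $p$
in $t$ if there is one. The classical complexity of this problem is
$\Theta(n)$ \cite{KMP}. A quantum algorithm needs $\Omega(\sqrt{n})$ queries,
since the problem contains the search problem solved by Grover \cite{G}.

Ramesh and Vinay \cite{RV} came within logarithmic factors of this lower
bound. They combined quantum search with Vishkin's {\em deterministic
sampling} \cite{Vi} and obtained a running time of
$O(\sqrt{n}\log\sqrt{n/m}\,\log m+\sqrt{m}\log^2 m)$, where the second term
is the cost of finding the sample. Wang and Ying \cite{WY} reduced the number
of queries to
\[
O\Bigl(\sqrt{n\log m}+\sqrt{m\log^3 m\,\log\log m}\Bigr).
\]
Better bounds are available if the pattern is known in advance and only
queries to the text are counted. In that setting, Cornelissen \cite{Co}
improved the first term for periodic patterns, and Senge
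\cite[Section 10.33.21]{Se} recently reported that $O(\sqrt{n})$ queries
suffice for every pattern. This does not settle the original problem, because
learning the pattern takes $\Omega(m)$ queries. For $m=n/2$, for instance,
the best earlier bound we know of is $O(\sqrt{n\log^3 n\,\log\log n})$.

In this paper, we remove all the logarithmic factors for the original problem.

\begin{theorem}
\label{main}
There is a quantum algorithm which, given oracle access to $p$ and $t$, runs
in $O(\sqrt{n})$ time and oracle calls and, with probability at least $9/10$,
returns the leftmost occurrence of $p$ in $t$ or correctly reports that there
is none. For all $1\le m\le n$, $\Omega(\sqrt{n})$ oracle calls are necessary.
\end{theorem}

The algorithm only compares characters for equality, so the alphabet is
arbitrary. Its preprocessing takes $O(\sqrt{m})$ time and produces
$O(\log m)$ classical words, which can then be used with any text.

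We keep the outline of \cite{RV}, in which logarithms arise in three places.
The first is error reduction in the search over blocks of the text; a theorem
of H\o yer, Mosca and de Wolf \cite{HMW} makes this unnecessary. The second
is checking $\Theta(\log m)$ sample points at each text position. We show
that the number of positions which pass the first $j$ checks decays
exponentially in $j$, so the checks can be interleaved with amplitude
amplification at constant overhead.

The third, and the main obstacle, is that the sample is built in
$\Theta(\log m)$ stages. Each stage needs a mismatch between two shifted
copies of $p$, and finding just one such mismatch can take
$\Theta(\sqrt{m})$ time. We pick the two copies at random and remember the
mismatch found by the most recent search. That search is expensive only if
mismatches of its kind are rare. We show that a rare mismatch for one shift
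yields a mismatch for most other shifts in constant time. As a result, all the
searches together cost $O(\sqrt{m})$.

\section{Preliminaries}
\label{prelim}

Strings are indexed from 0, and $[a,b)$ is the set of integers $x$ with
$a\le x<b$. As in \cite{RV}, an oracle compares a pattern character with a
text character or with another pattern character. We only ask it whether the
two are equal. A comparison involving an index out of range counts as a
mismatch. We charge unit time for an oracle call, for an arithmetic operation
on $O(\log n)$-bit words, and for measuring a word or preparing it in a
uniform superposition. This is the convention under which Grover's algorithm
takes $O(\sqrt{n})$ time; the bounds on oracle calls do not depend on it.

We need two known theorems. The first is amplitude amplification, due to
Brassard, H\o yer, Mosca and Tapp \cite{BHMT}, which extends \cite{G,BBHT}.

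\begin{theorem}
\label{aa}
Let $A$ be a unitary circuit with $A|0\rangle=\sum_x\alpha_x|x\rangle$. Let
$G$ be a set with an exact membership test, and let
$\gamma=\sum_{x\in G}|\alpha_x|^2$. There is an algorithm which, without
knowing $\gamma$, behaves as follows. If $\gamma>0$, it returns each $x\in G$
with probability $|\alpha_x|^2/\gamma$, after an expected $O(1/\sqrt{\gamma})$
applications of $A$, $A^{-1}$, the test, and the reflection about
$|0\rangle$. If $\gamma=0$, it runs forever.
\end{theorem}

The second is due to H\o yer, Mosca and de Wolf \cite{HMW}.

\begin{theorem}
\label{hmw}
Suppose that a unitary circuit, given $i\in[0,L)$, computes a bit $b_i$ in
time $T$, correctly with probability at least $9/10$. Then one can decide
whether some $b_i$ is 1, with probability at least $2/3$, in $O(T\sqrt{L})$
time.
\end{theorem}

The bound in \cite{HMW} is stated for calls to the circuit. The other work at
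level $k$ of their recursion is a majority vote and a reflection on $O(k^2)$
copies of the circuit's workspace. So the time at level $k$ obeys
$T_{k+1}=3T_k+O(k^2T)$. This gives $T_k=O(3^kT)$, which is proportional to
the time spent on the calls.

\medskip
\noindent
{\bf The Lower Bound.} Deciding whether a string $x\in\{0,1\}^k$ is all zeros
takes $\Omega(\sqrt{k})$ queries \cite{BBBV}. For $k=n-m+1$, the pattern
$0^{m-1}1$ occurs in $0^{m-1}x$ exactly when $x$ is not all zeros. For $k=m$,
the pattern $0^m$ occurs in $x1^{n-m}$ exactly when $x$ is all zeros. One of
these values of $k$ is at least $n/2$. This standard argument proves the last
sentence of Theorem \ref{main}.

\medskip
If $m<16$, a plain quantum search over the text positions suffices. From now
on $m\ge16$, and $N$ is the power of two with
\[
8N\le m<16N .
\]

\noindent
{\bf Periodicity.} For $d\ge1$, a position $w\in[0,m-d)$ is a
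{\em $d$-mismatch} if $p[w]\ne p[w+d]$. If there is no $d$-mismatch, $d$ is a
{\em period} of $p$. Let $\pi$ be the shortest period. We call $p$
{\em periodic} if $\pi<N$ and {\em aperiodic} otherwise. (This threshold is
smaller than the usual $m/2$.)

\begin{lemma}
\label{per}
If some $\pi$ consecutive positions in $[0,m-d)$ contain no $d$-mismatch,
then $\pi$ divides $d$.
\end{lemma}
{\bf Proof.} Extend $p$ to a two-way infinite string with period $\pi$.
Whether the characters at $w$ and $w+d$ agree depends only on $w\bmod\pi$, so
they always agree. The infinite string therefore has period $\gcd(d,\pi)$.
So does $p$, and hence $\gcd(d,\pi)=\pi$. \qed

\noindent
{\bf Graded Samples.} A {\em test} is a pair $(a,z)$ of integers with
$z\in[0,m)$. Position $x$ of a string $s$ {\em passes} this test if
$s[x+a]=p[z]$. A {\em sample} is a list of tests, and a position passes the
sample if it passes all of them. A sample with $r$ tests is {\em graded} on a
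set $X$ of positions of $s$ if, for every $j\le r$,
\[
\mbox{at most $2^{8-j/2}N$ positions in $X$ pass the first $j$ tests.}
\]
This property is inherited by subsets of $X$ and by prefixes of the sample.

\section{Searching with a Graded Sample}

We show that searching for a position which passes a graded sample costs no
more, up to a constant factor, than searching for one which passes a single
test. The method is the recursive amplitude amplification of \cite{HMW,AA},
which has also been used for search with variable checking times \cite{AKV}.

\begin{lemma}
\label{search}
Let a sample $S$ be graded on an interval $X$ of $N$ positions. Let $G$ be
the set of positions in $X$ which pass $S$ and satisfy some further condition
that can be checked in $O(1)$ time. There is an algorithm which returns a
uniformly random element of $G$ in expected time $O(\sqrt{N/|G|})$, and which
runs forever if $G$ is empty.
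\end{lemma}
{\bf Proof.} Let $S$ have $r$ tests and put
$q=\max(0,\lfloor r/8\rfloor-2)$. Let $Y_0=X$. For $1\le k\le q$, let $Y_k$
be the set of positions in $X$ which pass the first $8k+16$ tests. These sets
are nested, $G\subseteq Y_q$, and $|Y_k|\le N/16^k$.

Identify $X$ with the basis states of one register. Let $A_0$ prepare the
uniform superposition, let $Z$ be the reflection about $|0\rangle$, and let
$R_k$ negate the amplitudes on $Y_k$. Define
\[
A_k=A_{k-1}\,Z\,A_{k-1}^{-1}\,R_k\,A_{k-1},\qquad \psi_k=A_k|0\rangle .
\]
Since $R_k$ takes $O(k)$ time, $A_q$ takes time
$O(3^q+\sum_{k=1}^q k\,3^{q-k})=O(3^q)$.

Let $\mu_k$ be the total squared amplitude of $\psi_{k-1}$ on $Y_k$. The
operator $A_{k-1}ZA_{k-1}^{-1}$ is the reflection about $\psi_{k-1}$, so
\[
\psi_k=2(1-2\mu_k)\psi_{k-1}-R_k\psi_{k-1}.
\]
By induction, all elements of $Y_k$ have the same amplitude $\alpha_k$ in
$\psi_k$, where $\alpha_0=1/\sqrt{N}$ and
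$\alpha_k=(3-4\mu_k)\alpha_{k-1}$. In particular $|\alpha_k|\le3^k/\sqrt{N}$.
Hence $\mu_k=|Y_k|\alpha_{k-1}^2\le9^{k-1}/16^k$ and $\sum_k\mu_k\le1/7$.
It follows that
\[
\alpha_q=\frac{3^q}{\sqrt{N}}\prod_{k=1}^q\Bigl(1-\frac43\mu_k\Bigr)
\ge\frac{17}{21}\cdot\frac{3^q}{\sqrt{N}} .
\]
Now apply Theorem \ref{aa} to $A_q$ and $G$. Since $r\le8q+23$, membership in
$G$ can be tested in $O(3^q)$ time. The output is uniform on $G$, and the
expected time is $O(3^q/(\alpha_q\sqrt{|G|}))=O(\sqrt{N/|G|})$. \qed

\begin{corollary}
\label{ext}
In the setting of Lemma \ref{search}, one can find the leftmost element of
$G$, or report that $G$ is empty, in $O(\sqrt{N})$ time with probability at
least $0.999$. The same holds for the rightmost element.
\end{corollary}
{\bf Proof.} We follow D\"urr and H\o yer \cite{DH}. Draw a random element of
$G$, and keep replacing the current element by a random element of $G$ to its
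left. The $i$th element from the left is visited with probability $1/i$,
because the first visited element among the leftmost $i$ is uniform on them.
For $i\ge2$, leaving it takes expected time $O(\sqrt{N/(i-1)})$. So the
leftmost element is reached in expected time
\[
O\Bigl(\sqrt{N}+\sum_{i\ge2}\frac1i\sqrt{\frac{N}{i-1}}\Bigr)=O(\sqrt{N}).
\]
Stop after 1000 times this bound and return the current element, if there is
one. Markov's inequality completes the proof. \qed

This algorithm stops after $O(\sqrt{N})$ steps even if $S$ is not graded on
$X$, although its answer may then be wrong. For the empty sample, Lemma
\ref{search} and Corollary \ref{ext} are ordinary quantum search and minimum
finding, and we use them on any interval of length $O(N)$.

\section{The $O(\sqrt{n})$ Time Algorithm: Aperiodic Patterns}
\label{aper}

Divide the possible starting positions in the text into $O(n/m)$ blocks, with
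block $i$ being $[iN,(i+1)N)$. We will construct a routine $h(i)$ which runs
in $O(\sqrt{m})$ time. With probability at least $0.99$, it returns the
leftmost occurrence of $p$ starting in block $i$, or correctly reports that
there is none.

The routine uses the following form of deterministic sample. A sample $S$ and
an integer $f$ form an {\em anchor} if two conditions hold whenever $p$ occurs
at a position $y$ of a text and $X$ is an interval of $N$ positions containing
$y+f$:
\begin{enumerate}
\item[(a)] $S$ is graded on $X$;
\item[(b)] $y+f$ is the leftmost or the rightmost position in $X$ which
passes $S$.
\end{enumerate}
Being an anchor depends on the pattern alone. Section \ref{prep} shows how to
compute an anchor for an aperiodic pattern. In this section we assume that one
is given.

\subsection{Step 1: Finding Candidates}

Let $X$ be block $i$ shifted right by $f$. Use Corollary \ref{ext} to find
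the leftmost and the rightmost positions in $X$ which pass $S$, and subtract
$f$ from each. This gives at most two candidates in $O(\sqrt{m})$ time.

Suppose the block contains an occurrence. By (a), both searches succeed with
probability at least $0.998$. By (b), every occurrence in the block is then a
candidate. If the block contains no occurrence, we need no guarantee from
this step.

\subsection{Step 2: Verifying Candidates}

For each candidate $y$, search for a $j\in[0,m)$ with $t[y+j]\ne p[j]$, and
discard $y$ if one is found. This takes $O(\sqrt{m})$ time. An occurrence is
never discarded, and any other candidate is discarded with probability at
least $0.999$. Return the leftmost remaining candidate, if any. Thus $h(i)$
is correct with probability at least $0.99$ on every block.

To use $h$ in Theorem \ref{hmw}, we must run it as a unitary circuit. Each of
its searches is a loop controlled by $O(1)$ words. One pass of the loop
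applies $A_q$, $A_q^{-1}$, the membership test and $Z$ at most a constant
number of times, and possibly makes a random choice or a measurement. A pass
takes $O(3^q)$ time, and the cutoff can be imposed as a fixed number
$O(\sqrt{N}/3^q)$ of passes. Unroll the loop, make its operations controlled,
and keep the random choices and measurement outcomes in fresh registers. The
resulting circuit has the same output distribution and takes $O(\sqrt{m})$
time.

\subsection{Searching the Blocks}
\label{blocks}

Pad the number of blocks to a power of two, $2^g=O(n/m)$, and do a binary
search. In step $j=1,\ldots,g$, decide whether the left half of the current
range of blocks contains an occurrence. Keep the left half if it does, and the
right half otherwise. For this decision, take the majority of $O(j)$ runs of
Theorem \ref{hmw} with the circuit $h$, so that the error is at most
$2^{-j}/100$. Finally, run $h$ on the one remaining block and output its
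answer.

The answer is the leftmost occurrence, or a correct report that there is none,
with probability at least $0.98$. The time is
\[
O\Bigl(\sqrt{m}+\sum_{j=1}^g j\sqrt{2^{g-j}}\sqrt{m}\Bigr)=O(\sqrt{n}).
\]

\section{Pattern Preprocessing in $O(\sqrt{m})$ Time}
\label{prep}

The procedure in this section applies to every pattern. It takes as input a
nonempty interval $J\subseteq[N,2N)$ of pattern positions, and it uses two
further intervals,
\[
U=[0,4N),\qquad W=[2N,4N).
\]
It builds a sample $S$ one test at a time. The positions in $J$ which pass the
current sample are called {\em survivors}; they are not stored explicitly.

The next lemma converts a mismatch for one shift into a mismatch for another.
Deriving new mismatches from old ones is a familiar step in parallel string
matching \cite{Vi85}. Here we use it to amortize the cost of quantum searches.

\begin{lemma}
\label{transfer}
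Let $1\le d,e<N$ and $x,x+d\in W$. If exactly one of $x$ and $x+d$ is an
$e$-mismatch, then $x$ or $x+e$ is a $d$-mismatch.
\end{lemma}
{\bf Proof.} Otherwise $p[x]=p[x+d]$ and $p[x+e]=p[x+d+e]$. Then either both
of $x$ and $x+d$ are $e$-mismatches or neither is. \qed

\noindent
{\bf The Procedure.} Besides $S$, the procedure stores at most one pair
$(e,w)$, where $w\in W$ is an $e$-mismatch. Initially $S$ is empty and no
pair is stored. Each stage has four steps.

\begin{enumerate}
\item Using Lemma \ref{search} on $[N,2N)$, draw a random survivor $f$, and
then a random survivor $f'\ne f$. Let $u=\min(f,f')$ and $d=|f-f'|$.

\item If a pair $(e,w)$ is stored, let $x=w$ if $w<3N$, and $x=w-d$ otherwise.
If $x$ or $x+e$ is a $d$-mismatch, call it $z$ and go to Step 4.

\item Search $W$ for a $d$-mismatch $z$ by ordinary quantum search. Store
$(d,z)$ in place of the old pair.

\item Toss a fair coin, and accordingly append to $S$ either the test
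$(z-u,z)$ or the test $(z-u,z+d)$.
\end{enumerate}

The random choice in Step 4 is taken from \cite{RV}. Position $u$ passes the
first of the two tests, position $u+d$ passes the second, and no position
passes both. Hence each stage removes at least one survivor and keeps at least
one. Also, $z\in[2N,5N)$, so every test $(a,z)$ has $0<a<4N$. Therefore
\begin{equation}
\label{range}
0\le i+a<m\quad\mbox{for every $i\in U$ and every test $(a,z)$ in $S$.}
\end{equation}

The individual searches have no time limit. The procedure {\em stalls} when it
begins a search which has no solution. There are two ways for this to happen,
and each determines a {\em result}. In Step 1, $f$ may be the only survivor;
the result is then $(S,f)$. In Step 3, $W$ may contain no $d$-mismatch; the
result is then the shift $d$.

Lemma \ref{search} gives no guarantee once the sample is no longer graded. We
therefore analyze an {\em ideal run}. It is identical to the real run as long
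as $S$ is graded on $U$. After that, its draws in Step 1 are still uniform,
and they are free of charge. An ideal run stalls after at most $N$ stages.

\begin{theorem}
\label{sample}
There is a constant $K$ such that, with probability at least $0.998$, an
ideal run stalls within time $K\sqrt{N}$ and its final sample is graded on
$U$.
\end{theorem}
{\bf Proof.} We first show that the sample is likely to be graded, and then
bound the expected time before the stall.

{\em The sample.} Fix a position in $U$. Given everything that precedes a coin
toss, this position passes the new test with probability at most $1/2$. So the
probability that there are at least $j$ tests and it passes the first $j$ is
at most $2^{-j}$. By Markov's inequality, the $j$th condition in the
definition of a graded sample fails with probability at most
\[
\frac{4N\cdot2^{-j}}{2^{8-j/2}N}=2^{-6-j/2}.
\]
It cannot fail for $j\le12$, since $|U|=4N$. Thus the final sample is graded
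except with probability $\sum_{j\ge13}2^{-6-j/2}<0.001$.

{\em The time outside Step 3.} Let $M_j$ be the number of survivors at the
start of stage $j$. Sums over $j$ below range over the stages which are
started. A stage which does not stall at least halves the number of survivors
with probability at least $1/2$. So for each $k\ge0$, the expected number of
stages with $2^k\le M_j<2^{k+1}$ is at most 2. This gives
\begin{equation}
\label{sum}
{\rm E}\Bigl[\sum_j M_j^{-1/2}\Bigr]\le2\sum_{k\ge0}2^{-k/2}<7 .
\end{equation}
By Lemma \ref{search}, each draw in stage $j$ which does not stall takes
expected time $O(\sqrt{N/M_j})$, given the past. For the second draw this uses
$M_j-1\ge M_j/2$. Steps 2 and 4 take constant time. By (\ref{sum}), the
expected total for these steps is $O(\sqrt{N})$.

{\em The time in Step 3.} If a search in Step 3 has $c\ge1$ solutions, call
$\sqrt{N/c}$ its {\em price}. Given the past, its expected time is at most a
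constant times its price. So it is enough to bound the expected sum of the
prices.

Condition on the history up to the start of a stage $j\ge2$. Let $(e,w)$ be
the stored pair, and let $c_j\ge1$ be the number of $e$-mismatches in $W$. In
Step 2, both $x$ and $x+d$ lie in $W$, and one of them is $w$. The other is
$w+d$ if $w<3N$, and $w-d$ otherwise. By Lemma \ref{transfer}, Step 3 is
reached only if this other position is also an $e$-mismatch. Since $w$ is
fixed, this happens for at most $c_j$ values of $d$.

The pair $\{f,f'\}$ is uniform among the $\binom{M_j}{2}$ pairs of survivors,
and at most $M_j-1$ of these pairs have any given difference. So each value
of $d$ has probability at most $2/M_j$. Let $\xi_j$ be 1 if stage $j$ reaches
Step 3, and 0 otherwise; in particular, $\xi_j=0$ if $M_j=1$. We have shown
that
\begin{equation}
\label{reuse}
\Pr[\,\xi_j=1\mid\mbox{history}\,]\le\min\Bigl(1,\frac{2c_j}{M_j}\Bigr)
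\le\sqrt{\frac{2c_j}{M_j}} .
\end{equation}

Now charge the price of each search to the {\em next} stage which reaches
Step 3. If that stage is $j$, the pair stored by the search is still in place
when stage $j$ begins, so the price is $\sqrt{N/c_j}$. Each stage is charged
at most once. At most one search has no such next stage, and its price is at
most $\sqrt{N}$. By (\ref{reuse}) and (\ref{sum}), the expected sum of the
prices is at most
\[
\sqrt{N}+{\rm E}\Bigl[\sum_{j\ge2}\xi_j\sqrt{\frac{N}{c_j}}\Bigr]
\le\sqrt{N}+{\rm E}\Bigl[\sum_{j\ge2}\sqrt{\frac{2N}{M_j}}\Bigr]
=O(\sqrt{N}).
\]

Hence the expected time before the stall is $O(\sqrt{N})$. By Markov's
inequality, for a suitable $K$ this time exceeds $K\sqrt{N}$ with probability
at most $0.001$. \qed

By a {\em run on $J$} we now mean the following. Execute the real procedure
for time $K\sqrt{N}$, assume that the search then in progress has no solution,
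and output the corresponding result. (If the procedure is at any other point,
give up.) With probability at least $0.998$, the output is the result of the
ideal run and the sample is graded on $U$. We then call the run {\em good}.
Since there is always a survivor, the sample of a good run has at most
$2\log_2N+16$ tests.

\medskip
\noindent
{\bf Obtaining an Anchor.} Both kinds of result are useful. The second case
below uses a two-point sample at a place where a period breaks, as in the
sequential sampling of G\c{a}sieniec, Plandowski and Rytter \cite{GPR}.

\begin{lemma}
\label{anchor}
Consider a good run on $J=[N,2N)$.
\begin{enumerate}
\item If its result is $(S,f)$, then $(S,f)$ is an anchor.
\item Suppose its result is a shift $d$ which is not a period of $p$. Let $f$
be the leftmost $d$-mismatch to the right of $W$ or, if there is none, the
rightmost $d$-mismatch to the left of $W$. Then the two tests $(0,f)$ and
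$(d,f+d)$, together with $f$, form an anchor.
\end{enumerate}
\end{lemma}
{\bf Proof.} Let $p$ occur at position $y$ of a text. Let $X$ be an interval
of $N$ positions containing $y+f$, and put $X'=X-y$.

In the first case, $X'\subseteq U$. By (\ref{range}), for $i\in X'$, text
position $y+i$ passes exactly the same tests as pattern position $i$. This
gives (a). The intervals $X'$ and $J$ have the same length and both contain
$f$. So $J$ contains either all of $X'$ to the left of $f$ or all of $X'$ to
the right of $f$. Since $f$ is the only survivor, (b) follows.

In the second case, (a) holds because there are only two tests. Position
$y+f$ passes both. If $i\in[0,m-d)$ and $y+i$ passes both, then $i$ is a
$d$-mismatch. Recall that $W$ contains no $d$-mismatch. If $f$ is to the right
of $W$, the $N$ positions before $f$ lie in $[2N,f)$, which contains no
$d$-mismatch. So $y+f$ is the leftmost position in $X$ which passes. If $f$ is
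to the left of $W$, the $N$ positions after $f$ lie in $[f+1,4N)$, which
contains no $d$-mismatch. So $y+f$ is the rightmost. \qed

In the second case, two applications of Corollary \ref{ext} find $f$ in
$O(\sqrt{m})$ time. If $p$ is aperiodic, a shift $d<N$ cannot be a period.
So for aperiodic patterns we obtain an anchor in $O(\sqrt{m})$ time, with
probability at least $0.996$.

\section{Handling Periodic Patterns}

We now give the full preprocessing, which does not need to be told whether $p$
is periodic. Make seven independent runs on $[N,2N)$. If one of them has a
result $(S,f)$, use it as an anchor. Otherwise the results are shifts
$d_1,\ldots,d_7$. Search for a $d_1$-mismatch as in Lemma \ref{anchor}, and
use the resulting anchor if one is found. Section \ref{aper} applies whenever
we have an anchor, whether or not $p$ is periodic.

In the remaining case, unless a run or a search has failed, $d_1<N$ is a
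period of $p$, so $p$ is periodic.

\medskip
\noindent
{\bf Determining the Period.} We take $\gcd(d_1,\ldots,d_7)$ as the value of
$\pi$. Computing it takes $O(\log m)$ time.

\begin{lemma}
\label{gcd}
Let $p$ be periodic. The probability that seven independent ideal runs on
$[N,2N)$ all result in shifts, and that the greatest common divisor of these
shifts differs from $\pi$, is less than $0.01$.
\end{lemma}
{\bf Proof.} By Lemma \ref{per}, a stage stalls in Step 3 exactly when $\pi$
divides $d$, that is, when $f'\equiv f\pmod{\pi}$. By (\ref{range}), whether
a position of $[N,2N)$ survives depends only on its residue modulo $\pi$.

Condition on the history of a run up to the draw of $f$ in some stage, and on
that stage stalling in Step 3. Then $f'$ is uniform among the positions
$f\pm\pi,f\pm2\pi,\ldots$ which lie in $[N,2N)$. Fix $k\ge2$. On each side of
$f$, at most a fraction $1/k$ of these positions are at a distance divisible
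by $k\pi$. A run stalls only once, so its result is a multiple of $k\pi$ with
probability at most $1/k$. All seven shifts are multiples of $\pi$, so the
probability in the lemma is at most $\sum_{k\ge2}k^{-7}<0.01$. \qed

\noindent
{\bf Determining the Sample.} Make an eighth run, on $J=[N,N+\pi)$. Every
shift which arises in this run is smaller than $\pi$, so by Lemma \ref{per}
it cannot stall in Step 3. If the run is good, its result is a pair $(S,f)$
with $S$ graded on $U$. By (\ref{range}) and periodicity,
\begin{equation}
\label{phase}
\mbox{a pattern position $i\in U$ passes $S$ if and only if }
i\equiv f\pmod{\pi}.
\end{equation}

\noindent
{\bf Processing a Block.} Only Step 1 of $h(i)$ changes. Write block $i$ as
$B=[b,b+N)$. We find one candidate by two applications of Corollary
\ref{ext}.

First, find a text position $x\in X=[b+N,b+2N)$ which passes $S$. Let $Y$ be
the set of positions in $B$ congruent to $x-f$ modulo $\pi$, and let $y_0$ be
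its least element. Second, find the rightmost $l\in[y_0,b+N)$ with
$t[l]\ne p[l-y_0]$, and put $l=y_0-1$ if there is none. The candidate is the
least element of $Y$ greater than $l$. If no $x$ is found, or $Y$ has no such
element, there is no candidate. All this takes $O(\sqrt{m})$ time.

\begin{lemma}
\label{perblock}
If $B$ contains an occurrence, then with probability at least $0.998$ the
candidate is the leftmost occurrence in $B$.
\end{lemma}
{\bf Proof.} Let $y$ be the leftmost occurrence in $B$. Then
$X-y\subseteq U$, so by (\ref{range}) the sample is graded on $X$. By
(\ref{phase}), the positions in $X$ which pass it are those congruent to $y+f$
modulo $\pi$, and there is one because $\pi<N$. So both searches succeed with
probability at least $0.998$. Assume they do. Then $y\in Y$.

Let $\tau[k]=p[(k-y_0)\bmod\pi]$. A position $y'\in Y$ is an occurrence
exactly when $t$ agrees with $\tau$ on $[y',y'+m)$. In particular, they agree
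on $[y,y+m)$, which contains $[y,b+N)$. Hence $l<y$, and the candidate $y'$
exists and satisfies $y'\le y$. By the choice of $l$, the strings $t$ and
$\tau$ also agree on $[y',b+N)$. So they agree on $[y',y+m)$, and $y'$ is an
occurrence. Therefore $y'=y$. \qed

The candidate is verified as before. So $h(i)$ is again correct with
probability at least $0.99$ on every block, and Section \ref{blocks} applies
unchanged.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.} Preprocessing consists of at most eight
runs, two further searches and a greatest common divisor, so it takes
$O(\sqrt{m})$ time. By Theorem \ref{sample}, Corollary \ref{ext} and Lemma
\ref{gcd}, it fails with probability at most
$8(0.002)+2(0.001)+0.01<0.03$. If it succeeds, the search of Section
\ref{blocks} takes $O(\sqrt{n})$ time and fails with probability at most
$0.02$. We impose the same time limit on the search in all cases. The total
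time is $O(\sqrt{m}+\sqrt{n})=O(\sqrt{n})$, and the total failure probability
is less than $1/10$. The lower bound was shown in Section \ref{prelim}. \qed

\section{Conclusions And Open Problems}

The bounded-error quantum complexity of string matching is $\Theta(\sqrt{n})$
for every pattern length, even when the pattern is available only through an
oracle.

Two related questions about strings of length $m$ can now be answered in
$O(\sqrt{m})$ time. First, $p$ is a cyclic shift of $s$ exactly when $p$
occurs in $ss$. Second, we can decide whether $\pi\le m/2$, and find $\pi$ if
so. To do this, find the least $d\ge1$ at which the first
$\lceil m/2\rceil$ characters of $p$ occur again in $p$, and check by a search
whether $d$ is a period. Any such $d$ is at most $m/2$. If $\pi\le m/2$, then
$d\le\pi$, and Lemma \ref{per} gives $d=\pi$.

Repeating our algorithm and taking the majority answer gives failure
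probability $\epsilon$ in $O(\sqrt{n}\log(1/\epsilon))$ time. For unordered
search, $O(\sqrt{n\log(1/\epsilon)})$ queries suffice \cite{BCWZ}, and we do
not know whether the same holds for string matching. We also leave open
whether two-dimensional matching can be done without logarithmic factors.

\end{document}
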